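\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\fl}[1]{\langle #1\rangle}

\begin{document}

\title{Convex Rounding Techniques for the $k$-item Knapsack Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the knapsack problem in which at most $k$ of the $n$ items may be
chosen. The fastest known Fully Polynomial Time Approximation Scheme (FPTAS)
takes $\Ot(n+z^{2}/\eps^{2})$ time, where $z=\min\{k,1/\eps\}$. We combine
arithmetic and geometric rounding with a rounding to convex hulls, whose error
is paid once for a whole family of subproblems. This gives a deterministic
FPTAS with running time $\Ot(n+z/\eps^{2})$ and a randomized FPTAS with running
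time $\Ot(n+\min\{k,\eps^{-1/2}\}^{3/4}/\eps^{2})$. The worst-case exponent of
$1/\eps$ thus drops from $4$ to $19/8$. Both schemes respect the capacity and
the cardinality bound exactly.
\end{abstract}

\section{Introduction}

An instance of the \textit{$k$-item Knapsack Problem} (kKP) consists of items
$N=\{1,\dots,n\}$ with profits $p_j>0$ and weights $0<w_j\le c$, a capacity
$c$, and an integer $k\le n$. The task is to solve
\begin{equation*}
\max\Big\{\sum_{j\in N}p_jx_j\;:\;\sum_{j\in N}w_jx_j\le c,\quad
\sum_{j\in N}x_j\le k,\quad x\in\{0,1\}^N\Big\}.
\end{equation*}
The case $k=n$ is the ordinary \textit{Knapsack Problem} (KP).

We write $OPT$ for the optimum, and $p(X)$ and $w(X)$ for the profit and weight
of a set $X$. We call $|X|$ its \textit{count}. An approximation scheme must
return a feasible set of profit at least $(1-\eps)OPT$. Arithmetic operations
have unit cost. We put $\Lambda=\log_2(n/\eps)$, and $\Ot$ hides factors
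polynomial in $\Lambda$. \textit{With high probability} (w.h.p.) means with
failure probability at most $(n/\eps)^{-C}$, for any prescribed constant $C$.

\paragraph{Known Results}
Earlier algorithms for kKP are of three kinds.

\begin{enumerate}
\item \textit{Constant-factor algorithms.} Caprara, Kellerer, Pferschy and
Pisinger \cite{CKPP} find in $O(n)$ time a value $P^H$ with
$P^H\le OPT\le 2P^H$. They round a vertex solution of the linear relaxation,
which the method of Megiddo and Tamir \cite{MT} supplies in linear time.

\item \textit{Schemes with linear storage.} The scheme in \cite{CKPP} takes
$O(n^{\lceil1/\eps\rceil-1})$ time. Mastrolilli and Hutter \cite{MH} reduced
this to $O(n+k(1/\eps)^{O(1/\eps)})$ by mixing arithmetic and geometric
rounding.

\item \textit{Fully polynomial schemes.} The first one takes $O(nk^2/\eps)$
time \cite{CKPP}. Mastrolilli and Hutter obtained $O(n+k/\eps^4+1/\eps^5)$, and
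$O(n+kz^2/\eps^2)$ in the journal version of \cite{MH}, where
$z=\min\{k,1/\eps\}$. Li, Lee and Shroff \cite{LLS} reached
$\Ot(n+z^2/\eps^2)$. As far as we know, this is still the best bound of the
form $\Ot(n+f(k,\eps))$. Much more is known for KP: Chen, Lian, Mao and Zhang
\cite{CLMZ} and Mao \cite{Mao} achieved $\Ot(n+1/\eps^2)$, and a randomized
scheme with exponent $1.981$ has recently appeared \cite{CLMZ26}. These
algorithms do not handle a cardinality bound.
\end{enumerate}

\paragraph{New Results}
We give a deterministic FPTAS for kKP with running time $\Ot(n+z/\eps^2)$
(Theorem \ref{th:det}). Our main result (Theorem \ref{th:main}) is a randomized
FPTAS with running time
\begin{equation*}
\Ot\big(n+\zeta^{3/4}/\eps^2\big)\le\Ot\big(n+(1/\eps)^{19/8}\big),
\qquad\text{where }\zeta=\min\{k,\eps^{-1/2}\}.
\end{equation*}
We do not optimize storage, and a gap to the exponent known for KP remains.

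There are two main ideas. First, partial solutions with the same count and
nearly the same profit may be mixed fractionally, because any number of such
mixtures can be made integral at a total cost of $O(\eps)OPT$. Second, some
near-optimal solution is cut out by a halfplane in each narrow band of profits.
This lets us halve the item set, without knowing that solution, so that its
count is divided much more evenly than by independent coin tosses.

Several ingredients come from earlier work. Lemma \ref{le:round} is a
Shapley--Folkman argument \cite{Starr} in the style of pipage rounding
\cite{AS}. Keeping a convex hull for each profit interval extends the subset
sum technique of keeping the two extreme sums of each interval \cite{KMPS}.
Convolution with convex sequences and merging along a tree are used for KP in
\cite{KP,Chan}, and random partitions with concentration bounds in
\cite{Bri,BC,DJM}. Halving along a matching of low crossing number is due to
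Matou\v{s}ek, Welzl and Wernisch \cite{MWW}. The existence of orderings as in
Lemma \ref{le:order} follows from work of Har-Peled and Sharir \cite{HS}; we
give a near-linear time construction.

\section{Rounding techniques for kKP}\label{se:round}

It suffices to reach a relative error of $\Ot(\eps)$, since dividing $\eps$ by
a power of $\Lambda$ does not affect our time bounds. For the same reason we
assume that $\eps=2^{-h_0}$ for an integer $h_0$, and that
$\eps\le\Lambda^{-C}$ for a sufficiently large constant $C$.

\subsection{Geometric scales and arithmetic bands}\label{se:scales}

For $x\in[2^{-h},2^{1-h})$, with $h$ an integer, let $\fl{x}$ be $x$ rounded
down to a multiple of $\eps2^{-h}$. Put $\fl0=0$. Then
$x/(1+\eps)\le\fl x\le x$.

Scale the profits so that $P^H=1/4$, and let $OPT_0\in[1/4,1/2]$ be the
resulting optimum. Add $k$ \textit{dummy} items of profit and weight zero. Then
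replace every profit $p$ by $\fl{p+1/(2k)}$. From now on, profits and $OPT$
refer to this new instance. Padding with dummies shows that
$OPT_0+1/2-\eps\le OPT\le1$. A feasible set of profit at least $OPT-\delta$
therefore had profit at least $OPT_0-\eps-\delta$ before the change. So our
goal is a feasible set of profit $OPT-\Ot(\eps)$.

\textit{Scale} $h$ consists of the items with profit in $[2^{-h},2^{1-h})$, for
$0\le h\le h_{\max}=\lceil\log_2(2k)\rceil$. Each scale has $1/\eps$ possible
profit values. Items of profit less than $\eps$ are \textit{tiny}; they form
the scales $h>h_0$. For $1\le i\le1/\eps$, \textit{band} $i$ consists of the
items with profit in $[i\eps,(i+1)\eps)$. It lies in a single scale $h$ and has
$2^h<2/(i\eps)$ possible profit values.

\subsection{Convex rounding}\label{se:convex}

We view items, and sets of items, as points $(p,w)$ in the plane. The
\textit{width} of a segment is the difference between the profits of its
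endpoints.

\begin{lemma}\label{le:round}
Suppose that every leaf of a binary tree carries a segment of width at most
$\delta$ and a point on that segment. In linear time we can move each point to
an endpoint of its segment so that the total weight does not increase and, for
every node, the total profit of the leaves below it changes by at most
$\delta$.
\end{lemma}

\begin{proof}
On segments of width zero, take the lighter endpoint. Now visit the nodes
bottom-up, leaving at most one interior point below each visited node. If there
are two below the current node, move them along their segments so that the sum
of their profits stays fixed. The weight is linear along this motion, so it
does not increase in one of the two directions. Follow that direction until one
point reaches an endpoint. After visiting the root, move the last interior
point, if any, to its lighter endpoint.

When a node has just been visited, the profit below it has its initial value.
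Afterwards at most one point below it moves, and that point stays on its
segment.
\end{proof}

A \textit{list} is a collection of sets of items, called \textit{entries}. An
entry is stored as its count, profit and weight $(\ell,p,w)$, together with
pointers to the entries from which it was formed. Given an integer $u\ge1$, the
\textit{row} of an entry is $\lfloor\ell/u\rfloor$ and its \textit{column} is
$\lfloor p/\eps\rfloor$. The entries with a given row and column form a
\textit{cell}.

Two lists over disjoint item sets are \textit{merged} as follows. The
parameters are the unit $u$ and a rule that declares certain pairs of cells,
one from each list, to be \textit{allowed}.

\begin{enumerate}
\item[(M-1)] For every allowed pair $C,C'$, generate the vertices of the lower
convex hull of the Minkowski sum $C+C'$ in the $(p,w)$-plane. Each vertex is
the union of an entry of $C$ and an entry of $C'$.
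\item[(M-2)] Among the generated entries with the same row and the same value
$\fl p$, keep only a lightest one.
\end{enumerate}

The hull of $C+C'$ is obtained by sorting the edges of the two hulls by slope.
Hence an allowed pair costs $\Ot(|C|+|C'|)$ time. The nonzero profits of our
entries will lie between $1/(4k)$ and $n^{O(1)}$, so the output has
$\Ot(1/\eps)$ entries per row.

Consider a binary tree of height $D=O(\Lambda)$ whose leaves hold lists over
disjoint item sets, and in which every internal node merges the lists of its
children. Fix a \textit{reference entry} at each leaf. Let $(\ell_v,p_v,w_v)$
be the sum of the reference entries below $v$, and suppose that $p_v\le2$ at
the root. Let $U_v$ be the sum of $u-1$ over all merges in the subtree of $v$.
Call an entry $(\ell,p,w)$ of the list at $v$ \textit{close} if
\begin{equation*}
|\ell-\ell_v|\le3U_v\qquad\text{and}\qquad|p-p_v|\le6D\eps .
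\end{equation*}

\begin{lemma}\label{le:tree}
Suppose that each merge allows every pair of cells that both contain close
entries. Then the list at the root $v$ contains a close entry of weight at most
$w_v$.
\end{lemma}

\begin{proof}
We remove the levels of the tree from the bottom, one per round, and maintain a
selected entry at every current leaf. Initially the reference entries are
selected. We show that a round does not increase the total selected weight, and
changes the selected profit below any remaining node by at most $6\eps$. We
also show that each merge changes the selected count by at most $3(u-1)$. It
follows inductively that all selected entries are close, which proves the
lemma.

Let $v$ become a leaf in the current round. The entries selected at its
children are close, so their cells $C,C'$ form an allowed pair. Replace the sum
of these two entries by the point of equal profit on the lower hull of $C+C'$.
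This point is no heavier, and it lies on a segment of width at most $2\eps$
between two generated entries. Their counts differ from the count of the sum by
at most $2(u-1)$.

Apply Lemma \ref{le:round} to all these segments at once, with one-point
segments at the other leaves. Then replace each resulting entry by the one kept
for it in (M-2). This last replacement does not increase its weight, changes
its count by at most $u-1$, and changes its profit by at most an
$\eps$-fraction. The total selected profit never exceeds $2+6D\eps\le4$. Thus
the profit below any node changes by at most $2\eps+4\eps$ in the round.
\end{proof}

\subsection{Tiny items}\label{se:tiny}

For an integer $\ell\ge0$ and a capacity $c'\ge0$, let $LP(\ell,c')$ be the
value of the linear relaxation restricted to the tiny items, with count at most
$\ell$ and weight at most $c'$. A vertex solution has at most two fractional
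variables. Hence a set of tiny items that obeys both bounds and has profit at
least $LP(\ell,c')-2\eps$ can be found in $O(n)$ time \cite{CKPP,MT}. The value
alone can be estimated faster.

\begin{lemma}\label{le:lp}
After $\Ot(n)$ preprocessing, $LP(\ell,c')$ can be computed to within $2\eps$
in $\Ot(1/\eps)$ time, for any $\ell\le2k$ and $c'\ge0$.
\end{lemma}

\begin{proof}
Let $\varphi(\mu)$ be the value of the fractional knapsack problem with profits
$p_j-\mu$, capacity $c'$ and no cardinality bound. By duality,
$LP(\ell,c')=\min_{0\le\mu\le\eps}(\mu\ell+\varphi(\mu))$. This expression is
convex in $\mu$, and it grows by at most $2\eps$ when $\mu$ is rounded up to a
multiple of $\eps/k$. By binary search, $O(\Lambda)$ evaluations of $\varphi$
suffice.

For each of the $\Ot(1/\eps)$ profit values, store its items sorted by weight,
with prefix sums. For $p_j>\mu$ these arrays are also sorted by the ratio
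$w_j/(p_j-\mu)$. To evaluate $\varphi(\mu)$ we locate the ratio at which the
greedy algorithm fills the knapsack, breaking ties by index. Take the middle
item of the undecided part of each array. Use their median, weighted by the
sizes of these parts, as a pivot. One binary search per array gives the total
weight preceding the pivot, and this decides a constant fraction of the
undecided items. So $O(\Lambda)$ pivots suffice.
\end{proof}

\section{An improved deterministic FPTAS for kKP}\label{se:det}

Since $OPT\le1$, a feasible set has at most $z$ items that are not tiny, and at
most $z_i=\min\{k,\lfloor1/(i\eps)\rfloor\}$ items in band $i$. We will require
the count taken from each band to be an integer, but otherwise treat the band
fractionally.

\subsection{Convex functions for the bands}

\begin{lemma}\label{le:band}
In total time $\Ot(n+z/\eps^2)$ we can compute, for all $i$ and all $s\le z_i$,
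a list $K_{is}$ of $s$-element subsets of band $i$ with the following property.
For every $s$-element subset $X$ of the band, some convex combination of two
entries of $K_{is}$ has weight at most $w(X)$ and profit at least
$(1-h_0\eps)p(X)$.
\end{lemma}

\begin{proof}
Build a complete binary tree on the sorted profit values of band $i$. Its
height is at most $h_0$. Each node has one list for each $s=0,\dots,z_i$. At a
leaf this list holds the set of the $s$ lightest items of that profit, if there
are so many. At an internal node we generate, for all $s'+s''=s$, the vertices
of the lower hull of the sum of the children's lists for $s'$ and $s''$. We
then keep a lightest entry for each value $\fl p$.

A sum of convex combinations from the two children lies on or above an edge of
the corresponding hull. Replacing the ends of that edge by the entries kept for
them adds no weight and loses at most an $\eps$-fraction of the profit. The
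stated property follows by induction on the height.

At a node of depth $d$, the profits of $s$-element sets are at least $is\eps$
and lie in an interval of length $s\eps2^{-d}$. Each list there has
$O(1+2^{-d}/(i\eps))$ entries. As $2^d<2/(i\eps)$, one level costs
$\Ot(z_i^2/(i\eps))\le\Ot(z/(i\eps)^2)$ time. Summing over the levels and over
$i$ gives the bound.
\end{proof}

Let $\kappa_{is}(y)$ be the least weight of a convex combination of entries of
$K_{is}$ with profit at least $y$, or $+\infty$ if there is none. This function
is convex and non-decreasing, and two entries suffice to attain each finite
value.

\subsection{Dynamic programming on varying grids}

Let $\delta_{is}$ be the largest power of two not exceeding $is\eps^2$. We
process the bands in the order $i=1/\eps,\dots,1$. While processing band $i$ we
keep a table $F(\ell,x)$, where $0\le\ell\le z$ and $x\in[0,1]$ is a multiple
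of $\delta_{i1}$. A finite value $F(\ell,x)$ is the weight of a fractional
solution with count $\ell$ and profit at least $x$. In each band, this solution
is a convex combination of two sets of equal count.

Initially $F(0,0)=0$ and all other values are infinite. When the grid becomes
finer, each new point takes the value of the next old point above it. For band
$i$, every $1\le s\le z_i$, every $\ell\ge s$ and every multiple $x$ of
$\delta_{is}$, we compute
\begin{equation}\label{eq:dp}
G_s(\ell,x)=\min\big\{F(\ell-s,x-y)+\kappa_{is}(y):
y=0,\delta_{is},2\delta_{is},\dots,x\big\}.
\end{equation}
After all the $G_s$ have been computed, we lower $F(\ell,x)$ to $G_s(\ell,x)$
wherever the latter is defined and smaller. Finally we take suffix minima, so
that $F$ is non-decreasing in $x$.

The whole scheme is as follows.

\begin{enumerate}
\item[(S-1)] Transform the instance as in Section \ref{se:scales}, and compute
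the lists $K_{is}$.
\item[(S-2)] Run the dynamic program over all bands.
\item[(S-3)] Among all $\ell\le z$ and all multiples $x$ of $\eps$ with
$F(\ell,x)\le c$, choose a pair that maximizes $x+LP(k-\ell,c-F(\ell,x))$, as
estimated by Lemma \ref{le:lp}.
\item[(S-4)] Make the solution behind $F(\ell,x)$ integral, as described below,
and add tiny items as in Section \ref{se:tiny}.
\end{enumerate}

\subsection{Analysis of the Algorithm}

For fixed $\ell$ and $s$, formula (\ref{eq:dp}) is a $(\min,+)$-convolution in
which one sequence is convex. Such a convolution takes linear time by matrix
searching \cite{SMAWK} (see also \cite{Chan}). Step (S-2) therefore takes
\begin{equation*}
\Ot\Big(\sum_{i}\sum_{s\le z_i}\frac{z}{is\eps^2}\Big)=\Ot(z/\eps^2)
\end{equation*}
time. Step (S-3) makes $O(z/\eps)$ queries, each of cost $\Ot(1/\eps)$.

Fix an optimal solution, and let $X$ be its part in the bands processed so far.
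We claim that $F(|X|,x)\le w(X)$ at some grid point $x$ with
\begin{equation*}
(1-(h_0+2)\eps)\,p(X)\le x\le p(X).
\end{equation*}
This holds at the start. Suppose the solution takes a set $Y$ of $s\ge1$ items
from the next band $i$. Round both $x$ and $(1-h_0\eps)p(Y)$ down to multiples
of $\delta_{is}$, and use them as the two arguments in (\ref{eq:dp}). By
monotonicity and Lemma \ref{le:band}, the resulting weight is at most
$w(X)+w(Y)$. The rounding loses at most $2\delta_{is}\le2\eps p(Y)$. This
proves the claim. Consequently the pair chosen in (S-3) has value at least
$OPT-\Ot(\eps)$.

In (S-4), each band contributes a combination $\theta Y+(1-\theta)Y'$ with
$|Y|=|Y'|$. Select $Y\cap Y'$, and match $Y\setminus Y'$ arbitrarily with
$Y'\setminus Y$. A matched pair gives a point on a segment of width less than
$\eps$ whose endpoints are single items. Apply Lemma \ref{le:round} to the
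pairs of all bands together. This yields a set of $\ell$ items with weight at
most $F(\ell,x)$ and profit at least $x-\eps$. Adding the tiny items loses a
further $O(\eps)$. We have shown:

\begin{theorem}\label{th:det}
The $k$-item knapsack problem has a deterministic FPTAS with running time
$\Ot(n+\min\{k,1/\eps\}/\eps^2)$.
\end{theorem}

\section{A faster randomized FPTAS for kKP}\label{se:rand}

We now distribute the items over a binary tree so that a near-optimal solution
is divided almost evenly at each node. Few pairs of cells then have to be
allowed in Lemma \ref{le:tree}. Recall that $\zeta=\min\{k,\eps^{-1/2}\}$, and
put
\begin{equation*}
b=\max\{1,\eps k\},\qquad\sigma_q=1+\zeta^{1/2}(b/q)^{1/4}.
\end{equation*}
Here $b$ is the precision to which the total count matters. Up to logarithmic
factors, $\sigma_q$ will bound the imbalance of the count on a level with $q$
nodes.

\subsection{A structured near-optimal solution}

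We first replace the tiny items by many copies of a sample. This will make most
subtrees identical when $k$ is large.

\begin{lemma}\label{le:sample}
In $\Ot(n)$ time we can choose a subset $N_h$ of each scale $h>h_0$ so that
w.h.p.\ the following holds. If every such scale is replaced by $2^{h-h_0}$
copies of $N_h$, then $LP(\ell,c')$ changes by $\Ot(\eps)$, simultaneously for
all $\ell,c'\ge0$.
\end{lemma}

\begin{proof}
We use the algorithm of Alweiss, Liu and Sawhney \cite[Theorem 1.1]{ALS}. Given
$m$ vectors in $\mathbb R^d$ of Euclidean norm at most $1$, it finds, with
probability $1-\eta$, signs for which the signed sum has maximum norm
$O(\log(md/\eta))$. Its time is linear in the number of nonzero coordinates.

Rank a set of items by profit and by weight, and consider the products of two
dyadic intervals of ranks. An item lies in $O(\Lambda^2)$ of these boxes, and a
\textit{quadrant} $\{j:p_j>\alpha,\ w_j\le\beta\}$ is a disjoint union of
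$O(\Lambda^2)$ of them. Applying the algorithm to the scaled incidence vectors,
as in \cite{ALS}, we get signs whose sum over any quadrant is $\Ot(1)$ in
absolute value. Keep the positive items and double their multiplicity. Perform
this step $h-h_0$ times on scale $h$, and let $N_h$ be what remains. Counted
with multiplicity, the number of items of this scale in any quadrant has
changed by $\Ot(2^{h-h_0})$.

By duality,
$LP(\ell,c')=\min_{\lambda,\mu\ge0}(\lambda c'+\mu\ell+\sum_{h>h_0}g_h)$, where
\begin{equation*}
g_h=\sum_j\max\{0,p_j-\lambda w_j-\mu\}
=\int_0^{2^{1-h}}\big|\{j:p_j>\alpha,\ \lambda w_j+\mu\le\alpha\}\big|\,d\alpha
\end{equation*}
and $j$ ranges over scale $h$. The integrand counts a quadrant. So each $g_h$
changes by $2^{1-h}\cdot\Ot(2^{h-h_0})=\Ot(\eps)$, uniformly in $\lambda$ and
$\mu$.
\end{proof}

For $h\le h_0$, let $N_h$ be the whole scale. Put $d_h=\min\{h,h_0\}$. The
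\textit{sampled instance} has $2^{h-d_h}$ copies of each item of $N_h$, and
these copies form a \textit{bundle}. The profit of a bundle lies in
$[2^{-d_h},2^{1-d_h})$. Any set of copies can be \textit{converted} into a set
of actual items by solving the tiny part again, as in Section \ref{se:tiny},
with its count and weight as bounds. Conversion increases neither count nor
weight, and by Lemma \ref{le:sample} it loses $\Ot(\eps)$ profit.

A \textit{group} is either a band or a set $N_h$ with $h>h_0$. Within a group,
bundle profits differ by less than $\eps$. For an item $a$, let
$f_a(\lambda)=p_a-\lambda w_a$. A \textit{top set} of an item set $X$, with
slope $\lambda\in\mathbb R$, is a set of the form
$\{a\in X:f_a(\lambda)>\mu\}$. For this definition we fix an infinitesimal
perturbation that makes the points $(p_a,w_a)$ distinct, with no three on a
line. There are $O(|X|^2)$ top sets of $X$.

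\begin{lemma}\label{le:struct}
If the conclusion of Lemma \ref{le:sample} holds, then there is a union $S$ of
bundles with
\begin{equation*}
w(S)\le c,\qquad k-\Ot(\eps k)\le|S|\le k,\qquad OPT-\Ot(\eps)\le p(S)\le2,
\end{equation*}
whose items in each group form a top set of that group.
\end{lemma}

\begin{proof}
Take an optimal solution. Replace its tiny part by an optimal vertex of the
sampled relaxation with the same count and weight bounds, written with one
variable per bundle. Drop the at most two fractional bundles. This gives a
feasible union $S_0$ of bundles with profit at least $OPT-\Ot(\eps)$.

Now maximize the profit over fractional choices of bundles, subject to weight
at most $w(S_0)$ and to the same number of bundles in each group as in $S_0$.
Use the perturbed data here. Apart from the group equations and the bounds on
the variables, there is only one constraint. So an optimal vertex is integral,
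or has exactly two fractional variables, which lie in one group and sum to one.
Keep the lighter of the two, at a loss of at most $\eps$, and call the result
$S$.

By complementary slackness, each group has a line $f_a(\lambda)=\mu$ such that
$S$ contains all items above it and none below it. At most two items lie on the
line. A small change of $\lambda$ and $\mu$ therefore exhibits the chosen items
as a top set.

Finally, convert $S$ and add $k-|S|$ unused dummies, each of profit at least
$1/(4k)$. The result is feasible, so
$p(S)+(k-|S|)/(4k)\le OPT+\Ot(\eps)$. This gives the remaining two
inequalities.
\end{proof}

The set $S$ is fixed from now on. It is used only in the analysis, and it does
not depend on the random choices made below.

\subsection{Ordering a group}

Given an ordering of $X$, a \textit{break} of a subset $T$ is a pair of
consecutive items of which exactly one lies in $T$.

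We use Matou\v{s}ek's partition theorem \cite{Mat} in the following form. In
$O(m\log m)$ time, $m$ points in the plane can be partitioned into classes of
size $\Theta(\sqrt m)$, each enclosed in a triangle, so that any line crosses
$O(m^{1/4})$ triangles. List the classes one after another and order each of
them recursively. The largest number $\beta(m)$ of breaks of a top set then
satisfies $\beta(m)\le O(m^{1/4})\beta(O(\sqrt m))+O(\sqrt m)$. The recursion
has depth $O(\log\log m)$, so $\beta(m)=\Ot(\sqrt m)$. We call this the
\textit{basic ordering}. We need a bound in terms of the size of the top set
instead.

\begin{lemma}\label{le:order}
In $\Ot(|X|)$ time we can order an item set $X$ so that, w.h.p., every top set
$T$ of $X$ has $\Ot(\sqrt{|T|})$ breaks.
\end{lemma}

\begin{proof}
\textit{Layers.} For each $r=0,\dots,\lceil\log_2|X|\rceil$ draw
$\Theta(\Lambda)$ samples, each containing every item independently with
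probability $2^{-r-1}$. Say that $a$ is \textit{exposed at} $r$ if, for one of
these samples, there is a $\lambda$ with $f_a(\lambda)\ge f_e(\lambda)$ for all
$e$ in the sample. Binary search on the upper envelope of the sample tests this
and finds $\lambda$. Put $a$ in layer $r$ for the least $r$ at which it is
exposed, and call the corresponding value $\lambda_a$ its \textit{witness}.

A sample misses a given top set of size at most $2^r$ with probability at least
$1/2$, and in that case it exposes all items of the set. So w.h.p.\ every item
gets a layer, and every top set $T$ meets only layers with $2^r<2|T|$. Also,
w.h.p., each sample for $r$ meets every top set of size at least $C2^r\Lambda$,
for a suitable constant $C$. The items $e$ with $f_e(\lambda_a)>f_a(\lambda_a)$
form a top set that is missed by a sample. Hence there is an integer
$\Delta=O(2^r\Lambda)$ such that every $a$ in layer $r$ satisfies
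\begin{equation}\label{eq:depth}
|\{e\in X:f_e(\lambda_a)\ge f_a(\lambda_a)\}|\le\Delta .
\end{equation}
We list the layers one after another. It remains to order layer $r$ so that
every top set has $\Ot(\sqrt\Delta)$ breaks in it.

\textit{Ordering a layer.} We use a recursive procedure on subsets $Y$ of the
layer. If $|Y|\le2\Delta+1$, use the basic ordering. Otherwise sort $Y$ by
witness and cut it into two halves at a median witness $\lambda^\circ$. Let $E$
consist of the $2\Delta+1$ items of $Y$ with the largest values at
$\lambda^\circ$. Let $Y^-$ and $Y^+$ be the lower and upper halves with $E$
removed. List $Y^-$ recursively, then $E$ in its basic ordering, then $Y^+$
recursively. The depth is $O(\Lambda)$ and the time is near-linear.

\textit{Counting breaks.} Let $T$ be a top set with slope $\lambda$. Say that
$T$ \textit{splits} $Y$ if $Y$ has items both inside and outside $T$. We claim
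that if all witnesses in $Y$ are at least $\lambda$, then $T$ does not split
both $Y^-$ and $Y^+$. Otherwise choose $a\in Y^-\setminus T$ and
$a'\in Y^+\cap T$, so that
$\lambda\le\lambda_a\le\lambda^\circ\le\lambda_{a'}$. By (\ref{eq:depth}), some
$e\in E$ has $f_e(\lambda_a)<f_a(\lambda_a)$ and
$f_e(\lambda_{a'})<f_{a'}(\lambda_{a'})$. At $\lambda^\circ$, on the other
hand, $f_e$ is at least as large as both $f_a$ and $f_{a'}$. As the three
functions are linear, we get $f_a(\lambda)>f_e(\lambda)\ge f_{a'}(\lambda)$.
This contradicts $a'\in T$ and $a\notin T$. By symmetry, the claim also holds
if all witnesses in $Y$ are at most $\lambda$.

The recursive calls that have witnesses strictly on both sides of $\lambda$
form a path. By the claim, in each subtree hanging from this path the calls
split by $T$ form a path as well. So $T$ splits $O(\Lambda^2)$ calls. Each of
them contributes $\Ot(\sqrt\Delta)$ breaks in and next to its basic ordering,
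and there are no other breaks in the layer.
\end{proof}

\subsection{Distributing the items}\label{se:dist}

To \textit{halve} a set $X\subseteq N_h$, order its part in each group by Lemma
\ref{le:order}. Within each group, pair the first item with the second, the
third with the fourth, and so on. For each pair, an independent fair coin sends
one item to side $0$ and the other to side $1$. An unpaired item gets its own
coin. Halve $N_h$ recursively to depth $d_h$. This gives each item a
\textit{label} of $d_h$ bits, and takes $\Ot(n)$ time over all scales.

Now take a complete binary tree whose nodes on level $t$ are the strings of $t$
bits. \textit{Place} one copy of an item of $N_h$ at every node of level $h$
whose last $d_h$ bits equal its label. There are $2^{h-d_h}$ such nodes, so
this places exactly the sampled instance. Let $k_h$ be the number of copies of
scale $h$ in $S$. Since $p(S)\le2$, we have $k_h\le\min\{k,2^{h+1}\}$. Let
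$k_h(v)$ and $p_h(v)$ be the number and the profit of those among them that are
placed in the subtree of $v$.

\begin{lemma}\label{le:balance}
W.h.p.\ the following holds for every scale $h$ and every node $v$ on a level
$t\le h$, where $q=2^t$:
\begin{equation}\label{eq:size}
k_h(v)=O(k_h/q+\Lambda),\qquad|k_h(v)-k_h/q|=\Ot(\sigma_q).
\end{equation}
Moreover, if $t<h$, then the children $v0$ and $v1$ satisfy
\begin{equation}\label{eq:diff}
|k_h(v0)-k_h(v1)|=\Ot\big(\sqrt{2^h/q}\big),\qquad
|p_h(v0)-p_h(v1)|=\Ot\big(1/\sqrt{2^hq}\big).
\end{equation}
\end{lemma}

\begin{proof}
If $t<h-d_h$, the two children receive identical copies of scale $h$, and the
division is exact. Otherwise the subtree of $v$ holds one copy of each item of
some set $X$, and these are divided between the children by halving $X$.
Condition on $X$ and its ordering, and put $s=k_h(v)$.

At most $s$ coins affect $S$. Each contributes a symmetric term of size at most
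$1$ to the difference of the counts, and of size at most $2^{1-h}$ to the
difference of the profits. By Hoeffding's inequality, these differences are
w.h.p.\ $O(\sqrt{s\Lambda})$ and $O(2^{-h}\sqrt{s\Lambda})$. In particular, the
count $s'$ at either child satisfies $\sqrt{s'}\le\sqrt{s/2}+O(\sqrt\Lambda)$.
Iterating from the root gives the first part of (\ref{eq:size}). Hence
$s=\Ot(2^h/q)$, and (\ref{eq:diff}) follows.

For the second part of (\ref{eq:size}), note that a coin affects the counts
only if it belongs to a break of $S$ or to an unpaired item of $S$. Scale $h$
has $g=2^{h_0-d_h}$ groups, and $S$ is a top set of the part of $X$ in each of
them. By Lemma \ref{le:order} and the Cauchy--Schwarz inequality, the number of
these coins is at most $\min\{s,\Ot(\sqrt{gs})\}$. If $k_h\le q$, this is
$O(\Lambda)$. Otherwise $s=\Ot(k_h/q)$. Since
$gk_h\le\max\{2/\eps,k\}\le2b/\eps$, the number is then
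\begin{equation*}
\Ot\Big(\min\Big\{\frac kq,\sqrt{\frac b{\eps q}}\Big\}\Big)
\le\Ot\big(\zeta\sqrt{b/q}\big).
\end{equation*}
In both cases Hoeffding's inequality gives $|k_h(v0)-k_h(v1)|=\Ot(\sigma_q)$.
Summing over the ancestors of $v$, we obtain
\begin{equation*}
|k_h(v)-k_h/q|\le\sum_{t'<t}2^{t'-t}\,\Ot(\sigma_{2^{t'}})=\Ot(\sigma_q),
\end{equation*}
because $\sigma_{2^{t'}}\le2^{(t-t')/4}\sigma_q$. A union bound over the
$\Ot(1/\eps)$ halvings completes the proof.
\end{proof}

\subsection{Merging large and small items}\label{se:merge}

Let $B=2^{h_1}$ be the least power of two with
$B\ge\min\{b\sqrt\zeta,1/\eps\}$. Scales $h\le h_1$ are \textit{large}, and the
others are \textit{small}. We treat them in two separate copies of the tree of
Section \ref{se:dist}. In the large tree the counts are low, while in the small
tree siblings have nearly equal profits. The large tree has levels
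$0,\dots,h_1$, and the small tree has levels $0,\dots,h_{\max}$. If $B=1/\eps$,
then all small items are tiny and we do not build the small tree. Thus
$B\le2b\sqrt\zeta$ always, and whenever the small tree is built we have
\begin{equation}\label{eq:B}
b\sqrt\zeta\le B<1/\eps .
\end{equation}

Let $\Gamma$ be a sufficiently large power of $\Lambda$. For a node $v$ on
level $t$, put $q=2^t$ and $u_q=\lceil\eps k/q\rceil$. Note that
$u_q\ge\max\{1,b/q\}$. We compute a list $L(v)$ in two stages.

\paragraph{Merging the children.}
Merge $L(v0)$ and $L(v1)$ with unit $u_q$, and call the result $M(v)$. On the
last level, $M(v)$ holds just the empty set. A pair of cells is allowed if
their ranges of counts and profits contain values $(\ell,p)$ and $(\ell',p')$
that satisfy $p,p'\le\Gamma(1/q+\eps)$ and the following further conditions. In
the large tree we require
\begin{equation}\label{eq:large}
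\ell,\ell'\le\Gamma\,\frac{B+b}q,\qquad
|\ell-\ell'|\le\Gamma\Big(\sqrt{\frac Bq}+\frac bq\Big).
\end{equation}
In the small tree we require
\begin{equation}\label{eq:small}
\begin{gathered}
\Big|\ell-\frac k{2q}\Big|,\ \Big|\ell'-\frac k{2q}\Big|
\le\Gamma\Big(\frac Bq+\sigma_q\Big),\\
|p-p'|\le\Gamma\Big(\eps+\frac1{\sqrt{q\max\{q,B\}}}\Big).
\end{gathered}
\end{equation}

\paragraph{Adding the items placed at $v$.}
If scale $t$ does not belong to the tree under consideration, put $L(v)=M(v)$.
Otherwise build an auxiliary complete binary tree on the $1/\eps$ sorted profit
values of scale $t$. The list at one of its leaves holds the sets of the $s$
lightest items of that profit placed at $v$, for all possible $0\le s\le\Gamma$.
Merge these lists upwards with unit $1$, allowing all pairs of cells whose
counts are both at most $\Gamma$. Call the final list $I(v)$. Then $L(v)$ is
the merge of $M(v)$ and $I(v)$ with unit $u_q$ and all pairs allowed.

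\medskip
On a level $t>h_0$, the items placed at $v$ and at each position below it
depend only on the last $h_0$ bits of $v$. The rules depend only on the level.
We therefore compute $L(v)$ only once for each such suffix, that is, for
$n_q=\min\{q,1/\eps\}$ nodes on level $t$.

With $k'=\lfloor(1+\Gamma\eps)k\rfloor\le2k$, the scheme is as follows.

\begin{enumerate}
\item[(S-1)] Transform the instance as in Section \ref{se:scales}. Sample the
tiny items by Lemma \ref{le:sample}, and label all items as in Section
\ref{se:dist}.
\item[(S-2)] Compute the root list of the large tree and, if $B<1/\eps$, that
of the small tree.
\item[(S-3)] If $B<1/\eps$, choose one entry from each root list so that the
total weight is at most $c$, the total count is at most $k'$, and the total
profit is largest. Convert their union into actual items.

If $B=1/\eps$, choose an entry $(\ell,p,w)$ of the large root list, with
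$\ell\le k'$ and $w\le c$, that maximizes the estimate of $p+LP(k'-\ell,c-w)$.
Add tiny items as in Section \ref{se:tiny}.
\item[(S-4)] Return the $k$ most profitable items of this set, or the whole set
if it has fewer.
\end{enumerate}

If a randomized subroutine reports failure, or (S-3) finds no candidate, we
return the empty set. The output is thus always feasible.

\subsection{Analysis of the Algorithm}

\begin{lemma}\label{le:correct}
W.h.p.\ the returned set has profit at least $OPT-\Ot(\eps)$.
\end{lemma}

\begin{proof}
Assume the conclusions of Lemmas \ref{le:sample} and \ref{le:balance}. Unfold
the shared nodes and include the auxiliary trees. Each of the two computations
is then a tree of merges of height $O(\Lambda)$, in which every copy belongs to
just one leaf. By (\ref{eq:size}) with $t=h$, the set $S$ has
$O(\Lambda)\le\Gamma$ copies placed at any one node. At each auxiliary leaf,
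take as reference the entry with as many items as $S$ has there. It has the
same profit as that part of $S$ and is no heavier.

We check the hypothesis of Lemma \ref{le:tree}. In the auxiliary trees the unit
is $1$, so close entries have exactly the reference count, and their cells are
allowed. The merge of $M(v)$ with $I(v)$ allows all pairs. It remains to
consider the merge of $L(v0)$ and $L(v1)$, for $v$ on level $t$.

Since $u_{q'}-1\le\eps k/q'$ for all $q'$, each level below $v$ adds
$O(\eps k/q)$ to the sum $U_v$. Close entries therefore differ from their
reference by $\Ot(\eps k/q)\le\Ot(b/q)$ in count, and by $\Ot(\eps)$ in profit.
All our conditions leave this much room; for (\ref{eq:small}) we use $b\le B$.
So it suffices to verify them for the reference values, with $\Ot(\cdot)$ in
place of $\Gamma$.

Only scales $h>t$ occur below the children. By (\ref{eq:size}), each of them
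contributes count $\Ot(2^h/q)$ and profit $\Ot(1/q)$. This gives the common
condition on the profits. In the large tree $2^h\le B$, so (\ref{eq:large})
follows from this bound and from (\ref{eq:diff}). In the small tree
$2^h>\max\{q,B\}$, so the condition on $p-p'$ follows from (\ref{eq:diff}). The
scales with $2^h\le\max\{q,B\}$ contain $O(q+B)$ copies of $S$ in total. By
Lemma \ref{le:struct} and (\ref{eq:size}), the reference count of either child
in the small tree is therefore
\begin{equation*}
\frac{k-\Ot(\eps k)-O(q+B)}{2q}\pm\Ot(\sigma_q)
=\frac k{2q}\pm\Ot\Big(\frac Bq+\sigma_q\Big),
\end{equation*}
as required.

By Lemma \ref{le:tree}, each root list has an entry that is no heavier than the
corresponding part of $S$, and that differs from it by $\Ot(\eps k)$ in count
and by $\Ot(\eps)$ in profit. If $B<1/\eps$, these two entries form a candidate
in (S-3). If $B=1/\eps$, the entry of the large tree leaves enough count and
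capacity for the tiny part of $S$, and Lemma \ref{le:sample} applies. In both
cases (S-3) yields a set of at most $(1+\Gamma\eps)k$ items with profit at
least $OPT-\Ot(\eps)$. Step (S-4) keeps at least a fraction $1/(1+\Gamma\eps)$
of this profit.
\end{proof}

\begin{lemma}\label{le:time}
Steps (S-1)--(S-4) take $\Ot(n+\zeta^{3/4}/\eps^2)$ time.
\end{lemma}

\begin{proof}
Each list is read by $O(1)$ merges, so reading and sorting it can be charged to
its creation. Since $u_{2q}\ge u_q/2$, the list of a child still has
$\Ot(1/\eps)$ entries per row with respect to the unit of its parent. Suppose
that the allowed cells of a merge lie in $R$ rows, and that each has at most
$P$ possible partners. Then the merge costs $\Ot(RP/\eps)$. We bound the total
cost of one level for each kind of merge.

\textit{Children in the large tree.} We have $u_q\ge b/q$ and
$u_q\ge\sqrt{b/q}$. By (\ref{eq:large}), it follows that
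$R=\Ot(1+B/b)=\Ot(\zeta^{1/2})$, and that the partners of a cell lie in
$\Ot(1+\sqrt{B/b})=\Ot(\zeta^{1/4})$ rows. As $q\le1/\eps$, they lie in
$\Ot(1/(q\eps))$ columns. The level costs
\begin{equation*}
\Ot\Big(q\cdot\frac{\zeta^{1/2}}{\eps}\cdot\frac{\zeta^{1/4}}{q\eps}\Big)
=\Ot(\zeta^{3/4}/\eps^2).
\end{equation*}

\textit{Children in the small tree.} From $u_q\ge(b/q)^{3/4}$ we get
$B/(qu_q)\le2\sigma_q$, so (\ref{eq:small}) gives $R=\Ot(\sigma_q)$. The second
condition in (\ref{eq:small}) limits the columns of the partners. Since
$\sigma_q^2=O(1+\zeta\sqrt{b/q})$, the level costs
\begin{equation*}
\Ot\bigg(\frac{n_q}{\eps}\Big(1+\zeta\sqrt{\frac bq}\Big)
\Big(1+\frac1{\eps\sqrt{q\max\{q,B\}}}\Big)\bigg).
\end{equation*}
Expand the last bracket. For its first term we use $n_q\le1/\eps$,
$n_q\le\sqrt{q/\eps}$ and (\ref{eq:B}), and get at most
\begin{equation*}
\frac1{\eps^2}+\frac{\zeta\sqrt{b\eps}}{\eps^2}\le\frac{2\zeta^{3/4}}{\eps^2}.
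\end{equation*}
For its second term we use $n_q\le q$ and (\ref{eq:B}), and get at most
\begin{equation*}
\frac1{\eps^2}+\frac{\zeta\sqrt{b/B}}{\eps^2}\le\frac{2\zeta^{3/4}}{\eps^2}.
\end{equation*}

\textit{Items placed at a node.} Put $Q=1+1/(q\eps)$, so that $n_qQ\le2/\eps$.
Consider a node of depth $d$ in an auxiliary tree. The profits of its entries
of count $s\le2\Gamma$ are multiples of $\eps/q$ in an interval of length
$s2^{-d}/q$. So its list has $\Ot(2^{-d}/\eps)$ entries in $\Ot(Q)$ cells.
Hence computing $I(v)$ costs $\Ot(Q/\eps)$, apart from sorting the items, which
costs $\Ot(n)$ overall.

The list $M(v)$ occupies $\Ot(\sqrt\zeta)$ rows and $\Ot(Q)$ columns. In the
small tree this holds because items are added only when $q>B\ge b$, and then
$\sigma_q=O(\sqrt\zeta)$. Merging $M(v)$ with $I(v)$ therefore costs
$\Ot(\sqrt\zeta\,Q/\eps)$. The total for the level is $\Ot(\sqrt\zeta/\eps^2)$.

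There are $O(\Lambda)$ levels, so (S-2) meets the stated bound. In (S-3), the
best pair is found in time near-linear in the sizes of the two lists. We sweep
one list by decreasing count, and insert the entries of the other list that
become admissible into a search tree keyed by weight that stores maximum
profits. If $B=1/\eps$, we instead make $\Ot(\sqrt\zeta/\eps)$ queries to Lemma
\ref{le:lp}. The chosen items are recovered in $\Ot(k)$ time by following
pointers to nonempty entries. All remaining work takes $\Ot(n)$ time.
\end{proof}

Lemmas \ref{le:correct} and \ref{le:time}, together with the rescaling of
$\eps$ from Section \ref{se:round}, give our main result.

\begin{theorem}\label{th:main}
There is a randomized algorithm for the $k$-item knapsack problem that always
returns a feasible solution, whose profit is at least $(1-\eps)OPT$ with high
probability, and that runs in time
\begin{equation*}
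\Ot\Big(n+\frac{\min\{k,\eps^{-1/2}\}^{3/4}}{\eps^2}\Big)
\le\Ot\big(n+(1/\eps)^{19/8}\big).
\end{equation*}
\end{theorem}

\end{document}
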